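# The Running Dimension of a Broken U(1) Current in AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gauge field of the Abelian Higgs model in AdS$_{d+1}$ with an ultraviolet brane, when the Higgs vacuum expectation value (vev) breaks the isometries. For $d\ge3$ and every Higgs bulk mass that gives a gapless continuum, we obtain the timelike holographic self-energy from one convergent series with positive terms. We define a running anomalous dimension of the dual current from boundary data. We prove that it is strictly monotonic when the vev grows into the bulk, and that a smeared version is monotonic for every monotonic profile with an integrable potential. For a nearly marginal deformation of dimension $d+\varepsilon$, we resum the running to all orders in $\varepsilon\log p$ and obtain the $\beta$ function at next-to-leading order, with errors that are uniform in the scale and in the vev. We also determine the threshold behavior of the continuum between the conformal and gapped regimes.

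## 1 Introduction

A bulk Higgs vev in anti-de Sitter space (AdS) gives an anomalous dimension to the dual U(1) current. When the vev depends on the radial coordinate, this dimension runs. One would like to follow the running over arbitrarily many decades, to know how accurate the result is, and to know whether the flow can reverse direction. We address these questions at tree level on a fixed AdS metric. We first review the work on which we build.

**The AdS Abelian Higgs model.** The model is that of Chaffey, Fichet and Tanedo [1]. Its vev scales as $z^{d/2-\alpha}$, where $\alpha$ is set by the Higgs bulk mass, and the gauge spectrum is a gapless continuum for $\alpha>d/2-1$. In that range, Ref. [1] computes the self-energy for $\alpha=d/2$ and $\alpha\gg d/2$. For $\alpha=d/2+\varepsilon$ it finds the first logarithm of the running by a WKB method, which requires $|\varepsilon\log pR|\ll1$. It leaves the window $d/2-1<\alpha<d/2$ without a quantitative treatment. For recent work on the anomalous dimension with unbroken isometries, see [2].

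**Running dimensions.** Mück proposed a formula for running dimensions along holographic flows, and found peaks and oscillations in their spectral functions [3]. The definition used here is based on the spectral density. It subtracts the double-trace flow caused by a radial cutoff, which is familiar from [4]. Smearing a timelike observable is an idea from QCD [5]. Our averages over the Higgs profile resemble the window functions of general slow-roll inflation [6].

**Schrödinger operators.** Hartman proved complete monotonicity of the squared modulus of an outgoing wave for a class of potentials that includes our power laws [7]. We construct this modulus by a Laplace-transform iteration of the kind Martin used for wavefunctions [8]. Taking the phase as a coordinate follows Lorch and Szegő [9]. The exponential threshold suppression for slowly decaying repulsive potentials is due to Yafaev [10], and Section 6 applies that phenomenon to the present model. To our knowledge, the monotonicity theorems, the two-sided bounds and the uniform resummation are new.

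**Outline.** Section 2 defines the running dimension and Section 3 derives the exact self-energy. Section 4 proves the monotonicity theorems. Section 5 contains our main quantitative result, (5.2)–(5.3). Section 6 treats the threshold. Two estimates are proved in the appendices.

## 2 The Gauge Field in the Higgs Background

### 2.1 Equation of Motion and Self-Energy

The metric is $ds^2=(R/z)^2(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)$, with the brane at $z=R$ and $d\geq3$. A vev $v(z)$ enters the gauge field equation through $M(z)=g^2R^2v(z)^2$. In the model of [1],

$$
M(z)=\kappa\,(z/R)^{-2\varepsilon},\qquad \kappa=m_A^2R^2,\qquad \varepsilon=\alpha-\tfrac d2 ,\tag{2.1}
$$

where $m_A=gv(R)$. We use this profile, with $\varepsilon>-1$, everywhere except in Section 4.2. We decouple gravity, so that the infrared brane which models the backreaction in [1] is at infinity.

Write a transverse polarization as $A=z^{h-1/2}f$, with $h=d/2-1\ge\frac12$. Then

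$$
-f''+Vf=p^2f,\qquad V(z)=\frac{h^2-\frac14+M(z)}{z^2}.\tag{2.2}
$$

The regular solution decays at large $z$ for $\operatorname{Im}p>0$. Timelike momenta $p>0$ are reached as a limit, and spacelike momenta are $p=iQ$. The self-energy and its spectral density are

$$
\Sigma(p)=-\partial_z\log A\big|_R=-\frac{h-\frac12}{R}-\frac{f'(R)}{f(R)},\qquad \rho(p)=-\frac1\pi\operatorname{Im}\Sigma(p).\tag{2.3}
$$

The constant $\Sigma(0)$ is defined by the bounded solution at $p=0$. For $\varepsilon\ne0$, let $a=h/|\varepsilon|$ and $\omega(z)=\sqrt{M(z)}/|\varepsilon|$. The bounded solution is $\sqrt z\,I_a(\omega)$ for $\varepsilon>0$ and $\sqrt z\,K_a(\omega)$ for $\varepsilon<0$. With the Bessel functions evaluated at $\omega(R)$,

$$
R\Sigma(0)=\sqrt\kappa\,\frac{I_{a+1}}{I_a}\quad(\varepsilon>0),\qquad R\Sigma(0)=\sqrt\kappa\,\frac{K_{a-1}}{K_a}\quad(\varepsilon<0).\tag{2.4}
$$

### 2.2 A Running Anomalous Dimension

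A conformal current of dimension $d-1+\gamma$ has $\rho\propto p^{2h+2\gamma}$. The brane spoils this scaling by powers of $pR$, even for a constant vev. We therefore define

$$
\gamma(p)\equiv\frac12\frac{d\log\rho}{d\log p}-h-R\operatorname{Re}\big[\Sigma(p)-\Sigma(0)\big].\tag{2.5}
$$

This definition uses only the self-energy. We show in Section 3.4 that a constant vev gives exactly $\gamma(p)=\sqrt{h^2+\kappa}-h$ at every $p$.

## 3 The Exact Self-Energy

### 3.1 A Positive Series

For real $p$, the squared modulus $N=|f|^2$ obeys Appell's linear equation

$$
N'''+4p^2N'=4VN'+2V'N.\tag{3.1}
$$

The potential is the Laplace transform of a positive function:

$$
V(z)=\int_0^\infty\! dt\,\sigma(t)e^{-tz},\qquad \sigma(t)=\left(h^2-\tfrac14\right)t+\frac{\kappa R^{2\varepsilon}\,t^{1+2\varepsilon}}{\Gamma(2+2\varepsilon)}.\tag{3.2}
$$

We iterate (3.1) starting from $N_0=1$. A term $e^{-t'z}$ in $N$ and a term $e^{-(t-t')z}$ in $V$ give $-2(t+t')e^{-tz}$ on the right-hand side. The left-hand side multiplies $e^{-tz}$ by $-t(t^2+4p^2)$. Hence $N=\sum_{k\ge0}N_k$ with

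$$
N_k(z)=\int_{0=t_0<t_1<\dots<t_k}e^{-t_kz}\prod_{j=1}^k\frac{2(t_j+t_{j-1})\,\sigma(t_j-t_{j-1})}{t_j\,(t_j^2+4p^2)}\,dt_j .\tag{3.3}
$$

### 3.2 Convergence

Regard the increments $\tau=t_j-t_{j-1}$ as independent random variables with density $\sigma(\tau)e^{-\tau z}/V(z)$. For any $L,\ell>0$, Markov's inequality gives

$$
\operatorname{Prob}\big(t_{\lceil k/2\rceil}<L\big)\le e^{\ell L}\left[\frac{V(z+\ell)}{V(z)}\right]^{k/2}.
$$

On the complementary event, at least $k/2$ of the factors $t_j^2+4p^2$ exceed $L^2$. Using also $2(t_j+t_{j-1})/t_j\le4$, we obtain for $L>2p$

$$
N_k(z)\le\left(\frac{V(z)}{p^2}\right)^{k}\left\{\left(\frac{2p}{L}\right)^k+e^{\ell L}\left[\frac{V(z+\ell)}{V(z)}\right]^{k/2}\right\}.\tag{3.4}
$$

Since $L$ and $\ell$ can be arbitrarily large, $N_k^{1/k}\to0$. The series thus converges for all $z,p,\kappa>0$. By positivity it converges uniformly in each half-plane $\operatorname{Re}z\ge z_0>0$, and it may be differentiated term by term.

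The sum is a Laplace transform of a positive measure. In particular $N>1$, $N'<0$ and $N''>0$. At infinity, $N\to1$ and its derivatives vanish.

### 3.3 The Regular Solution

Equation (3.1) has the first integral $2NN''-N'^2+4(p^2-V)N^2=4p^2$, where the constant is fixed at infinity. This is the condition for

$$
f=\sqrt N\,e^{i\theta},\qquad \theta(z)=p\int_R^z\frac{dz'}{N(z')}\tag{3.5}
$$

to solve (2.2). The series still converges when $p$ has a small imaginary part, because $|t^2+4p^2|\ge t^2+4\operatorname{Re}p^2$. Since $f'/f\to ip$, this solution decays for $\operatorname{Im}p>0$ and is the regular one. We conclude that **for every $\alpha>d/2-1$ and every $p>0$,**

$$
\boxed{\;\Sigma(p)=-\frac{h-\frac12}{R}-\frac{N'(R)+2ip}{2N(R)},\qquad \rho(p)=\frac{p}{\pi N(R)}\;}\tag{3.6}
$$

Each truncation of the series gives an upper bound on $\rho$.

We also need the limit $p\to0$. The function $\sqrt{N(z)/N(R)}$ lies in $(0,1]$ for $z\ge R$. It solves the zero-energy equation with potential $V-p^2+p^2/N^2$, which tends uniformly to $V$. By compactness, it converges locally, together with its derivative, to the unique bounded zero-energy solution that equals one on the brane. In particular, $\Sigma(p)\to\Sigma(0)$.

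### 3.4 Counting Vev Insertions

The series makes $N=\sum_n\kappa^nZ_n$ an entire function of $\kappa$ with positive coefficients. Thus $\kappa^nZ_n/N$, evaluated on the brane, is a probability distribution for the number $n$ of insertions of $v^2$. Its mean is $\bar n=\kappa\partial_\kappa\log N$ and its variance is $\kappa\partial_\kappa\bar n$.

Rescaling $z$ shows that $N$ depends only on $pz$ and on the running coupling

$$
\lambda=\kappa\,(pR)^{2\varepsilon}.\tag{3.7}
$$

Therefore $p\partial_p=z\partial_z+2\varepsilon\kappa\partial_\kappa$ when acting on $N$. Inserting (3.6) into (2.5) gives

$$
\gamma(p)=R\Sigma(0)-\varepsilon\,\bar n(p).\tag{3.8}
$$

At $\varepsilon=0$ this is the constant $R\Sigma(0)=\sqrt{h^2+\kappa}-h$.

## 4 Monotonicity of the Running

### 4.1 A Growing Vev

We show that **for $d/2-1<\alpha<d/2$, $\gamma(p)$ increases strictly toward the infrared at every scale.** Applying the scaling relation to (3.8) gives

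$$
\frac{d\gamma}{d\log p}=-2\varepsilon^2\operatorname{Var}(n)+2\varepsilon R\,\kappa\partial_\kappa\operatorname{Re}\Sigma(p).\tag{4.1}
$$

Since $\varepsilon<0$, it suffices to prove that $\partial_\kappa\operatorname{Re}\Sigma>0$.

The function $u=-f'/f$ obeys $u'=u^2-V+p^2$, so that $(f^2\kappa\partial_\kappa u)'=-Mf^2/z^2$. The series shows that $\partial_\kappa u\to0$ at infinity. We integrate, using $\theta$ as the coordinate:

$$
\kappa\partial_\kappa\operatorname{Re}\Sigma=\frac1{pN(R)}\int_0^\infty\! d\theta\;Y\cos2\theta,\qquad Y=\frac{MN^2}{z^2}.\tag{4.2}
$$

The function $Y$ is a product of positive, decreasing, convex functions of $z$. Hence $Y'<0$ and $Y''>0$, and

$$
\partial_\theta^2Y=\frac N{p^2}\left(N'Y'+NY''\right)>0 .
$$

Both $Y$ and $\partial_\theta Y$ vanish at infinity. Two integrations by parts turn the integral in (4.2) into $\frac12\int d\theta\,\sin^2\!\theta\;\partial_\theta^2Y$, which is positive. This proves the claim.

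### 4.2 An Arbitrary Monotonic Profile

Now let $M\ge0$ be any monotonic $C^1$ profile with $\int_R^\infty dz\,M/z^2<\infty$. This includes (2.1) for $\varepsilon>-\frac12$, and any vev that rolls monotonically to a minimum of a bulk potential. Integration by parts shows that $\int_R^\infty dz\,|M'|/z<\infty$. Define

$$
\bar\gamma(Q)=\frac2\pi\int_0^\infty dp\,\frac{Q}{Q^2+p^2}\,\gamma(p).\tag{4.3}
$$

The weight has unit integral. At $p=0$ we use a cutoff $r$, average it over $[r_0,2r_0]$, and send $r_0\to0$. This agrees with the ordinary integral whenever that exists.

We show that **$\bar\gamma(Q)$ is monotonic, and moves toward the infrared in the same direction as $M(z)$.**

**A sum rule.** We use standard facts about an integrable potential $V\ge0$ [11]. The solution $f\sim e^{ipz}$ is analytic for $\operatorname{Im}p>0$ and continuous up to real $p\ne0$, with $f(R)\ne0$. Its first variation is $\delta\log f(R)=\int dz\,G_p(z,z)\,\delta V$, where $G_p$ is the Green's function with a Dirichlet condition on the brane. Away from $p=0$, $G_p(z,z)=O(1/|p|)$ uniformly in $z$. Flux conservation gives $\rho=p/(\pi|f(R)|^2)$.

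The solution $f$ is unchanged under $z\to z/a$, $p\to ap$, $M(\cdot)\to M(a\,\cdot)$. Differentiating at $a=1$ gives

$$
-p\partial_p\log f(R)=-\frac{Rf'(R)}{f(R)}+T(p),\qquad T(p)=\int_R^\infty\frac{dz}{z}\,M'(z)\,G_p(z,z).
$$

The real part of this identity is

$$
\gamma(p)=R\Sigma(0)+\operatorname{Re}T(p).\tag{4.4}
$$

Because $M'$ has a fixed sign, the spectral representation of $G_p$ gives $T(p)=\pm\int d\mu(m^2)/(m^2-p^2)$. Here $\mu$ is a positive measure on $[0,\infty)$ and the sign is that of $M'$.

**Continuation to spacelike momentum.** Integrate $QT(p)/[\pi(p^2+Q^2)]$ along the real axis, passing above the origin on a semicircle of radius $r$. Closing the contour at infinity gives $T(iQ)$. To control the semicircle, note that

$$
\int_{r_0<|p|<2r_0}\frac{d^2p}{|m^2-p^2|}\le\frac{C\,r_0^2}{m^2+r_0^2}.
$$

The averaged contribution of the semicircle is therefore $O(r_0|T(ir_0)|)$. This vanishes as $r_0\to0$ by dominated convergence, because $r_0G_{ir_0}(z,z)\le\min(r_0z,\frac12)$. Using $T(-p)=T(p)^*$ on the real axis, we find

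$$
\boxed{\;\bar\gamma(Q)=R\Sigma(0)+T(iQ)=R\Sigma(0)\pm\int\frac{d\mu(m^2)}{m^2+Q^2}\;}\tag{4.5}
$$

This proves monotonicity, which is strict unless $M$ is constant. It also shows that all derivatives of $\bar\gamma$ in $Q^2$ alternate in sign.

**Endpoints.** In the ultraviolet, $\bar\gamma\to R\Sigma(0)$. For the infrared limit, suppose that $W\equiv h^2+M$ tends to a finite value $\nu_{\rm IR}^2$. With $y=\log(z/R)$ and $\psi=f/\sqrt z$, the zero-momentum equation is $\partial_y^2\psi=W\psi$.

Let $\psi_+$ be the decaying solution and $\psi_-$ the solution that vanishes on the brane, normalized to unit Wronskian. Monotone convergence gives

$$
T(i0)=\int_0^\infty dy\;\psi_+\psi_-\,\partial_yW=\Big[W\psi_+\psi_--\partial_y\psi_+\partial_y\psi_-\Big]_0^\infty=\nu_{\rm IR}-h-R\Sigma(0),
$$

where we used $\partial_y\log\psi_\pm\to\mp\nu_{\rm IR}$. Thus $\bar\gamma(0)=\nu_{\rm IR}-h$, which is the anomalous dimension at the infrared fixed point.

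### 4.3 Smearing Is Needed in General

Take the profile (2.1) with $\varepsilon>\frac12$ and $d\ge4$, so that $\bar\gamma(0)=0$. The kernel of $G_0-G_{iQ}=Q^2G_0G_{iQ}$ only increases if we remove the vev and the brane. Hence

$$
\bar\gamma(Q)\le\int_R^\infty dz\,|M'|\left[\frac1{2h}-I_h(Qz)K_h(Qz)\right]=O(Q^a)\qquad\text{for }1<a<\min(2,2\varepsilon).
$$

On the other hand, $\gamma(\infty)=R\Sigma(0)>0$. If $\gamma(p)$ were nonnegative, (4.3) would give $\bar\gamma(Q)\ge CQ$ at small $Q$, with $C>0$. So $\gamma(p)$ is negative somewhere. It cannot be monotonic, since $\bar\gamma(0)=0$ would then force it to run from $0$ to $R\Sigma(0)$.

## 5 Near-AdS Running at All Scales

We now take $|\varepsilon|$ smaller than a fixed numerical constant, at most $\frac18$. In this section and the appendices, **the constants implied by $O(\cdot)$ are independent of $p$, $\kappa$, $\varepsilon$ and $d$.**

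Define $\nu_*=h+\gamma_*$ as the solution with $\gamma_*>0$ of

$$
\nu^2-h^2=\lambda\,c_\nu(\varepsilon),\qquad c_\nu(a)=\frac{\nu\,\Gamma(\nu-a)\,\Gamma(1-a)\,\Gamma(\frac12+a)}{\sqrt\pi\;\Gamma(\nu+1+a)}.\tag{5.1}
$$

We prove that for all $0<pR\le\frac12$,

$$
\boxed{\;\gamma(p)=\gamma_\infty+O(pR),\qquad \gamma_\infty=\gamma_*\left[1+O(\varepsilon^2)\right]\;}\tag{5.2}
$$

Here $\gamma_\infty$ depends on $p$ and $\kappa$ only through $\lambda$. It obeys the renormalization group equation

$$
\boxed{\;\frac{d\gamma_\infty}{d\log p}=\varepsilon\,b\left[1-\frac{\varepsilon\,b}{2}\big(\Psi'(\nu)+\Psi'(\nu+1)\big)+O(\varepsilon^2)\right],\qquad b=\frac{\nu^2-h^2}{\nu}\;}\tag{5.3}
$$

with $\nu=h+\gamma_\infty$ and $\Psi$ the digamma function. We first solve the spacelike problem without the brane. We then continue to timelike momentum and restore the brane.

### 5.1 Removing the Brane

Extend (2.2) to $z>0$. Let $\phi_0$ be the positive zero-momentum solution for which $\psi_0=\phi_0/\sqrt z$ vanishes at $z=0$. Since $W\ge h^2$, it obeys $z\partial_z\log\psi_0\ge h$. A solution at momentum $p$ is $\phi=\phi_0r$, where

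$$
r(z)=1-p^2\int_0^z dz'\,z'\,r(z')\int_{z'}^z\frac{dz''}{z''}\frac{\psi_0(z')^2}{\psi_0(z'')^2}.
$$

The inner integral is at most $1/(2h)\le1$. Iteration shows that $r$ is entire in $p^2$ and that

$$
|r-1|,\ |zr'|\ \le\ e^{|pz|^2/2}-1.\tag{5.4}
$$

Normalize $f\sim e^{ipz}$ and define the Jost function $F=f\phi'-f'\phi$. At $p=iQ$ we set

$$
h+\hat\gamma\equiv\tfrac12-Q\partial_Q\log F.\tag{5.5}
$$

For a constant $W=\nu^2$ we have $F\propto Q^{1/2-\nu}$, so that $h+\hat\gamma=\nu$.

We need a trace formula of Jost–Pais type [12]. Let a dot denote $Q\partial_Q$, and let $G(z,z)=f\phi/F$. The equation of motion gives $(f\dot\phi'-f'\dot\phi)'=2Q^2f\phi$. The expression in parentheses vanishes at $z=0$, by (5.4) and $G(z,z)\le z$.

At large $z$ we have $G\to1/(2Q)$, and therefore $(\dot f\phi'-\dot f'\phi)/F=-Qz+\frac12+o(1)$. Adding the two parts of $\dot F$ gives

$$
h+\hat\gamma=Q\int_0^\infty dz\,\big[1-2Q\,G(z,z)\big].\tag{5.6}
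$$

In the coordinate $x=\log Qz$ we have $G(z,z)=z\,\mathcal G(x,x)$, where

$$
\mathcal G=\big(-\partial_x^2+e^{2x}+W\big)^{-1},\qquad W=h^2+\lambda e^{-2\varepsilon x}
$$

acts on $L^2(\mathbb R)$ and $\lambda=\kappa(QR)^{2\varepsilon}$. Thus $\hat\gamma=\hat\gamma(\lambda)$. Let $\mathcal G_\nu$ be the same operator with $W$ replaced by a constant $\nu^2$. Subtracting the two versions of (5.6) gives

$$
h+\hat\gamma-\nu=\int dx\;2e^{2x}\big[\mathcal G_\nu(x,x)-\mathcal G(x,x)\big].\tag{5.7}
$$

### 5.2 Two-Sided Bounds

A translation of $x$ rescales the term $e^{2x}$ in $\mathcal G_\nu^{-1}$. Since $\mathcal G_\nu(x,x)=I_\nu(e^x)K_\nu(e^x)$, this implies

$$
\int dx\;2e^{2x}\,\mathcal G_\nu(x',x)^2=-\partial_{x'}\big[I_\nu(e^{x'})K_\nu(e^{x'})\big]\equiv\frac{w_\nu(x')}{2\nu}.\tag{5.8}
$$

The function $w_\nu$ is positive and has unit integral. We write $\langle\cdot\rangle_\nu$ for its averages. The standard Mellin transform

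$$
\int_0^\infty dq\,q^{-2a-1}I_\nu(q) K_\nu(q)=\frac{\Gamma(\nu-a)\Gamma(-a)\Gamma(\frac12+a)}{4\sqrt\pi\,\Gamma(\nu+1+a)},\qquad-\tfrac12<a<0,
$$

gives $\langle e^{-2ax}\rangle_\nu=c_\nu(a)$ after an integration by parts. This extends analytically to $-\frac12<a<\min(1,\nu)$.

Set $\delta=W-\nu^2$ and $\eta_x=\mathcal G_\nu(\cdot,x)$. For $\nu>2|\varepsilon|$ the function $\delta\eta_x$ is square integrable, and the resolvent identity reads

$$
\mathcal G_\nu(x,x)-\mathcal G(x,x)=(\eta_x,\delta\eta_x)-(\delta\eta_x,\mathcal G\,\delta\eta_x).\tag{5.9}
$$

As operators, $0\le\mathcal G\le1/W$. Inserting (5.9) into (5.7) and using (5.8), we obtain

$$
\langle\delta\rangle_\nu-\left\langle\frac{\delta^2}{W}\right\rangle_{\!\nu}\ \le\ 2\nu\,(h+\hat\gamma-\nu)\ \le\ \langle\delta\rangle_\nu .\tag{5.10}
$$

These bounds hold for every such trial value $\nu$ and involve no expansion.

### 5.3 The Resummed Dimension

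We choose $\nu$ so that $\langle\delta\rangle_\nu=0$. This is equation (5.1). To see that it has a unique solution, define

$$
\chi=-\partial_\nu\log c_\nu(\varepsilon)=\big[\Psi(\nu)-\Psi(\nu-\varepsilon)\big]+\big[\Psi(\nu+1+\varepsilon)-\Psi(\nu+1)\big].\tag{5.11}
$$

The inequality $\Psi'(t)\le t^{-1}+t^{-2}$ gives $|\chi|\le6|\varepsilon|/\nu$ for $\nu\ge\frac12$. Hence $(\nu^2-h^2)/c_\nu(\varepsilon)$ increases strictly from $0$ to $\infty$ on $\nu>h$. Moreover,

$$
\lambda\frac{d\gamma_*}{d\lambda}=\frac{b}{2+b\chi}\bigg|_{\nu_*},\tag{5.12}
$$

which lies between $\gamma_*/3$ and $2\gamma_*$.

Now put $\nu=\nu_*$, $m=\nu^2-h^2$ and $\xi=M/m$, so that $\langle\xi\rangle_\nu=1$. Convexity of the reciprocal gives

$$
\frac1W\le\frac{h^2+m/\xi}{\nu^4}.\tag{5.13}
$$

With $\delta=m(\xi-1)$, the bounds (5.10) become explicit:

$$
0\le\gamma_*-\hat\gamma\le\frac{m^2}{2\nu^5}\left[h^2\left(\frac{c_\nu(2\varepsilon)}{c_\nu(\varepsilon)^2}-1\right)+m\big(c_\nu(\varepsilon)c_\nu(-\varepsilon)-1\big)\right].\tag{5.14}
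$$

We have $c_\nu(0)=1$, and

$$
\partial_a^2\log c_\nu=\Psi'(1-a)+\Psi'(\tfrac12+a)+\Psi'(\nu-a)-\Psi'(\nu+1+a)\tag{5.15}
$$

is uniformly bounded for $|a|\le\frac14$ and $\nu\ge\frac38$. Both parentheses in (5.14) are therefore $O(\varepsilon^2)$. Since $m^2/\nu^3\le4\gamma_*$, this proves the first of the estimates

$$
\hat\gamma=\gamma_*\big[1+O(\varepsilon^2)\big],\qquad \frac{d\hat\gamma}{d\lambda}=\frac{d\gamma_*}{d\lambda}\big[1+O(\varepsilon^2)\big].\tag{5.16}
$$

The second is proved in Appendix A.

### 5.4 Timelike Momentum

The continuation $Q\to-ip$ multiplies $\lambda$ by $e^{-i\pi\varepsilon}$. We therefore define

$$
\gamma_\infty=\operatorname{Re}\hat\gamma(\lambda e^{-i\pi\varepsilon})=\tfrac12-h-\operatorname{Re}\,p\partial_p\log F.\tag{5.17}
$$

To control this continuation, write $M=\lambda M_1$ and first truncate $M_1$ to be bounded. Then

$$
(\mathcal G_h-\mathcal G)(x,x)=\big(v_x,\ \lambda(1+\lambda\mathcal K)^{-1}v_x\big),\qquad v_x=M_1^{1/2}\mathcal G_h(\cdot,x),
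$$

with $\mathcal K=M_1^{1/2}\mathcal G_hM_1^{1/2}\ge0$. By (5.7) and the spectral theorem, $\hat\gamma$ is a complete Bernstein function: a positive superposition of $1$, $\lambda$ and $\lambda/(\lambda+t)$ with $t>0$. This class is closed under finite pointwise limits [13], so we may remove the truncation by monotone convergence.

It follows that $\hat\gamma(\lambda e^w)$ is analytic for $|\operatorname{Im}w|\le\pi/2$, with modulus at most $\sqrt2\,e^{|\operatorname{Re}w|}\hat\gamma(\lambda)$. By Cauchy's estimate, its first three derivatives in $w$ are $O(\hat\gamma)$ for $|w|\le\pi/8$.

The function is real for real $w$. The linear Taylor term thus drops out of the real part at $w=-i\pi\varepsilon$, both for the function and for its derivative. Hence (5.16) also holds with $\gamma_\infty$ in place of $\hat\gamma$.

Appendix B shows that $\gamma-\gamma_\infty=O(pR)$, which completes the proof of (5.2). For (5.3), use $d/d\log p=2\varepsilon\lambda\,d/d\lambda$ and (5.12), together with

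$$
\chi=\varepsilon\big[\Psi'(\nu)+\Psi'(\nu+1)\big]+O(\varepsilon^2/\nu^2).
$$

Replacing $\gamma_*$ by $\gamma_\infty$ in the result costs a relative error $O(\varepsilon^2)$.

### 5.5 Spectral Density and Comparison to WKB

We integrate (2.5) using (5.2), (5.12) and the bound $R[\Sigma(p)-\Sigma(0)]=O(pR)$ of Appendix B. For any $p_0<p_1\le1/(2R)$, with $\gamma_i=\gamma_*(p_i)$,

$$
\log\frac{\rho(p_1)/p_1^{2h}}{\rho(p_0)/p_0^{2h}}=E(\gamma_1)-E(\gamma_0)+O\big(|\varepsilon(\gamma_1-\gamma_0)|+p_1R\big),\tag{5.18}
$$

where

$$
E(\gamma)=\frac2\varepsilon\left[\gamma-h\log\Big(1+\frac{\gamma}{2h}\Big)\right]+\int_h^{h+\gamma}\!d\nu\,(\nu-h)\big[\Psi'(\nu)+\Psi'(\nu+1)\big].
$$

For $\varepsilon>0$ the error stays bounded as $p_0\to0$.

To compare with [1], expand (5.1) to first order in $\varepsilon$ at fixed $p$. With $\nu_0^2=h^2+\kappa$,

$$
\nu_*\simeq\nu_0+\frac{\varepsilon\kappa}{\nu_0}\,(\log pR+\text{const}).
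$$

After integration, the exponent of $(pR)^2$ in $\rho$ is $\nu_0+\frac{\varepsilon\kappa}{2\nu_0}(\log pR+\text{const})$. This is the WKB result of [1]. The coefficient $\varepsilon\kappa/(2\nu_0)$ quoted there describes this averaged exponent, and is half the initial slope in (5.3).

For $\varepsilon>0$, the truncated $\nu_*$ eventually falls below the unitarity value $h$. The resummed $\gamma_*$ stays positive and vanishes as $p^{2\varepsilon}$.

We can also test Section 5 against Section 3. For $d=3$, $\varepsilon>0$ and $pR\to0$, the first term of (3.3) and equation (3.8) give $\gamma=\lambda\sqrt\pi\,\Gamma(1-\varepsilon)/[2\Gamma(\frac32+\varepsilon)]$ at first order in $\lambda$. This equals $\cos(\pi\varepsilon)\,\lambda\,c_{1/2}(\varepsilon)$, as (5.14) and (5.17) require.

## 6 The Threshold for $d/2-1<\alpha<d/2$

Let $s=-\varepsilon\in(0,1)$, and define

$$
\Lambda=\left[\frac{m_AR}{(pR)^s}\right]^{\frac1{1-s}},\qquad k_s=\frac{\sqrt\pi\;\Gamma\!\left(1+\frac{s}{2-2s}\right)}{\Gamma\!\left(\frac1{2-2s}\right)}.
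$$

We take $p\to0$ at fixed $s$, $\kappa$ and $d$. In the coordinate $t=pz/\Lambda$, equation (2.2) is

$$
\partial_t^2f=(\Lambda^2q+q_1)f,\qquad q=t^{2s-2}-1,\qquad q_1=\frac{h^2-\frac14}{t^2}.
$$

The barrier integral is a Beta function, $S=\Lambda\int_0^1dt\sqrt q=\frac{1-s}{s}k_s\Lambda$.

### 6.1 Matching Across the Barrier

We use Olver's turning point theorem [14]. Define $\frac23\zeta^{3/2}=\int_t^1dt'\sqrt q$, with $\zeta<0$ for $t>1$. The theorem gives two solutions on $(t_1,\infty)$, approximated by $(\zeta/q)^{1/4}\mathrm{Ai}(\Lambda^{2/3}\zeta)$ and $(\zeta/q)^{1/4}\mathrm{Bi}(\Lambda^{2/3}\zeta)$. Relative to the Airy envelopes, their errors are $O(\mathcal V/\Lambda)$ when this ratio is small, where

$$
\mathcal V=\int_{t_1}^\infty dt\,\left||q|^{-1/4}\partial_t^2|q|^{-1/4}-\frac{q_1}{|q|^{1/2}}-\frac{5|q|^{1/2}}{16|\zeta|^3}\right|.
$$

The integrand is integrable at $t=1$. It is $O(t^{-2})$ at infinity and $O(t^{-1-s})$ at zero. Let $t_1$ correspond to a fixed large $z_1$. Then $\mathcal V/\Lambda=O(1/\omega_1)$, with $\omega_1=\omega(z_1)=\Lambda t_1^s/s$.

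The outgoing combination is $\mathrm{Bi}+i\,\mathrm{Ai}$, up to the same error. Normalizing it to $N(\infty)=1$ gives

$$
N(z_1)=\frac{pz_1}{s\,\omega_1}\,e^{2S-2\omega_1}\big[1+O(1/\omega_1)+o(1)\big].
$$

By Section 3.3, $N(R)/N(z_1)$ tends to $RK_{h/s}(\sqrt\kappa/s)^2/[z_1K_{h/s}(\omega_1)^2]$. We take $p\to0$ and then $z_1\to\infty$, using $K_{h/s}(\omega)^2\sim\pi e^{-2\omega}/(2\omega)$. The result is

$$
\boxed{\;\rho(p)=\frac{s\,\big[1+o(1)\big]}{2R\,K_{h/s}(m_AR/s)^2}\;\exp\left(-\frac{2(1-s)}{s}\,k_s\Lambda\right)\;}\tag{6.1}
$$

The spectrum has no gap, but $\rho$ vanishes faster than any power of $p$. At $s=\frac12$ the vev acts as a Coulomb barrier, and the exponential is the Gamow factor $e^{-\pi m_A^2R/p}$.

### 6.2 Infrared Dimension and Long Distances

Equations (2.5) and (6.1) give $\int_p^{1/R}d\log p'\,\gamma(p')=S\,[1+o(1)]$. Since $\gamma$ is monotonic by Section 4.1, we may differentiate this asymptotic power law:

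$$
\gamma(p)=k_s\Lambda\,\big[1+o(1)\big]\ \propto\ p^{-s/(1-s)}.\tag{6.2}
$$

For small $s$ we have $k_s=1+s\log2+O(s^2)$. The large-$\lambda$ solution of (5.1) has the same expansion, which checks Section 5 at large anomalous dimension.

Long-distance exchange of the continuum is controlled by the Laplace transform of $\rho$. Laplace's method, with the maximum at $pr=2k_s\Lambda$, gives

$$
\log\int_0^\infty dp\,\rho(p)\,e^{-pr}=-\frac{m_AR}{s}\,(2k_s)^{1-s}\left(\frac rR\right)^{s}\big[1+o(1)\big]\tag{6.3}
$$

as $r\to\infty$. This stretched exponential lies between the power law at $\alpha=d/2$ and the exponential decay of the gapped continuum at $\alpha=d/2-1$.

## 7 Summary

We studied the gapless regime of the AdS Abelian Higgs model for $d\ge3$.

- Section 3 gives the timelike self-energy for every $\alpha>d/2-1$ in terms of a convergent positive series. The running anomalous dimension is linear in the mean number of vev insertions.
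- Section 4 shows that this dimension is strictly monotonic for $d/2-1<\alpha<d/2$. After smearing, it is monotonic for any monotonic profile with an integrable potential. The smearing cannot be dropped in general.
- Section 5 resums the near-AdS running for all $pR\le\frac12$ and all values of the vev. The dimension and its $\beta$ function have uniform relative error $O(\varepsilon^2)$ once the brane correction, which is $O(pR)$, is separated.
- Section 6 gives the threshold behavior, including its normalization, in the window left open in [1].

These are tree-level results with gravity decoupled. At finite Planck mass, a growing vev eventually deforms the metric, and this cuts off the infrared limits of Section 6.

## Appendix A: Derivative of the Remainder

Keep $\nu=\nu_*(\lambda)$, and let a dot now denote $\lambda\,d/d\lambda$. For a family of functions $\varphi_x$, define $\|\varphi\|^2=\int dx\,2e^{2x}(\varphi_x,\mathcal G\varphi_x)$. By (5.7) and (5.9), the remainder is

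$$
\Delta\equiv\gamma_*-\hat\gamma=\|\delta\eta\|^2 .
$$

We have $\dot\delta=\delta+m-\dot m$ and $\dot{\mathcal G}=-\mathcal GM\mathcal G$, with $0\le\mathcal GM\mathcal G\le\mathcal G$. The Cauchy–Schwarz inequality gives

$$
|\dot\Delta|\le3\Delta+2\sqrt\Delta\,\Big(|m-\dot m|\,\|\eta\|+\|\delta\dot\eta\|\Big).\tag{A.1}
$$

Equation (5.12) implies $\dot m=m[1+O(\varepsilon)]$. Equations (5.8) and (5.13) give $\|\eta\|^2\le\langle1/W\rangle_\nu/(2\nu)=O(\nu^{-3})$.

For the last term, set $\tilde\nu=3\nu/4$. The kernel of $\mathcal G_\nu$ is positive, decreasing and convex in $\nu^2$, since its first two derivatives are the kernels of $-\mathcal G_\nu^2$ and $2\mathcal G_\nu^3$. Therefore, pointwise,

$$
|\dot\eta_x|\le\frac{\dot m\;\mathcal G_{\tilde\nu}(\cdot,x)}{\nu^2-\tilde\nu^2}=O(1)\,\mathcal G_{\tilde\nu}(\cdot,x).
$$

With $\mathcal G\le1/W$ and (5.8), this gives $\|\delta\dot\eta\|^2=O(1)\,\langle\delta^2/W\rangle_{\tilde\nu}/\nu$.

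By (5.11), $\langle\xi\rangle_{\tilde\nu}=c_{\tilde\nu}(\varepsilon)/c_\nu(\varepsilon)=1+O(\varepsilon)$. By (5.15), $\langle\xi^j\rangle_{\tilde\nu}=\langle\xi\rangle_{\tilde\nu}^j\,[1+O(\varepsilon^2)]$ for $j=-1,2$. The averages of $(\xi-1)^2$ and $(\xi-1)^2/\xi$ are thus $O(\varepsilon^2)$, and (5.13) yields $\|\delta\dot\eta\|^2=O(\varepsilon^2m^2/\nu^3)$.

The remainder $\Delta$ obeys the same bound by (5.14). Hence $\dot\Delta=O(\varepsilon^2m^2/\nu^3)=O(\varepsilon^2\gamma_*)$. Since $\dot\gamma_*\ge\gamma_*/3$, the second estimate in (5.16) follows.

## Appendix B: Brane Corrections

Take $0<pR\le\frac12$ and $|\varepsilon|\le\frac18$.

**Bound on the self-energy.** The function $u=-f'/f$ obeys $(f^2\partial_pu)'=2pf^2$, and $\partial_pu\to-i$ at infinity. Using (3.5),

$$
N(R)\,|\partial_p\Sigma|\le1+2\sup_\Theta\left|\int_0^\Theta d\theta\,N^2e^{2i\theta}\right|.
$$

Because $N$ decreases, the part of the integral with $\theta>1$ is bounded by $N^2|_{\theta=1}\le\int_0^1d\theta\,N^2$. Let $z_1$ be the point where $\theta=1$, and let $X=\sqrt N\cos\theta$. Then

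$$
|\partial_p\Sigma|\le1+\frac{4p}{\cos^21}\int_R^{z_1}dz\,\frac{X(z)^2}{X(R)^2}.\tag{B.1}
$$

The function $X$ solves (2.2), and it is positive and decreasing on $[R,z_1]$. Let $z_2$ be the smallest $z\ge R$ with $V\le2p^2$. For $z\le\min(z_1,z_2)$ we have $X''\ge p^2X$, and hence $X(R)\ge X(z)\cosh p(z-R)$.

Since $zV$ decreases, $V\le p^2/2$ beyond $4z_2$. Sturm comparison then forces a zero of $X$ before $4z_2+5/p$, so that $z_1<4z_2+5/p$. Consequently

$$
p\int_R^{z_1}dz\,\frac{X(z)^2}{X(R)^2}\le2+4e^{-2p(z_2-R)}(3pz_2+5)=O(1).
$$

Thus $\partial_p\Sigma=O(1)$. With the limit of Section 3.3, this also gives $\Sigma(p)-\Sigma(0)=O(p)$.

**Comparison with the Jost function.** Evaluating $F$ on the brane gives

$$
RF=f(R)\,\phi_0(R)\,r(R)\,D,\qquad D=\left[\frac{z\phi_0'}{\phi_0}+\frac{zr'}{r}+zu\right]_{z=R}.
$$

The first term in $D$ is at least $h+\frac12\ge1$. The second has modulus less than $\frac12$ by (5.4). The third has positive real part because $N'<0$. Hence $|D|\ge\frac12$.

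Cauchy's estimate applied to (5.4), together with the bound on $\partial_p\Sigma$, gives $p\partial_p\log(rD)=O(pR)$. Therefore $p\partial_p\log f(R)=p\partial_p\log F+O(pR)$. Inserting $\rho=p/(\pi|f(R)|^2)$ into (2.5) and comparing with (5.17) gives $\gamma=\gamma_\infty+O(pR)$.

## References

[1] I. Chaffey, S. Fichet and P. Tanedo, *Holography of Broken U(1) Symmetry*, arXiv:2309.00040.

[2] Ankur, L. Di Pietro, V. Gorbenko, S. Komatsu and V. Sacchi, *Dressing and Screening in Anti-de Sitter*, arXiv:2601.04321.

[3] W. Mück, *Running Scaling Dimensions in Holographic Renormalization Group Flows*, arXiv:1006.2987; *Spectral Functions in Holographic Renormalization Group Flows*, arXiv:0811.2072.

[4] I. Heemskerk and J. Polchinski, arXiv:1010.1264; T. Faulkner, H. Liu and M. Rangamani, arXiv:1010.4036.

[5] E. C. Poggio, H. R. Quinn and S. Weinberg, Phys. Rev. D **13** (1976) 1958.

[6] E. D. Stewart, Phys. Rev. D **65** (2002) 103508, arXiv:astro-ph/0110322.

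[7] P. Hartman, *On differential equations and the function $J_\mu^2+Y_\mu^2$*, Amer. J. Math. **83** (1961) 154.

[8] L. Lorch and P. Szegő, *Higher monotonicity properties of certain Sturm–Liouville functions*, Acta Math. **109** (1963) 55.

[9] A. Martin, Nuovo Cimento **14** (1959) 403.

[10] D. R. Yafaev, *The low energy scattering for slowly decreasing potentials*, Commun. Math. Phys. **85** (1982) 177.

[11] R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed., Springer (1982), Chapter 12.

[12] R. Jost and A. Pais, Phys. Rev. **82** (1951) 840.

[13] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter (2012), Chapters 6–7.

[14] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974), Chapter 11, Theorem 3.1.
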